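# Higher Capelli identities for the orthogonal and symplectic Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express every element $\mathbb T_\mu$ of the Okounkov–Olshanski basis of Laplace operators for $O_N$ and $Sp_N$ as the trace of one ordered product of $2|\mu|$ factors, each linear in the generators. We compute the image of $\mathbb T_\mu$ in the oscillator and spin representations of all orthogonal and symplectic dual pairs. We also show that the Weyl-ordered Schur polynomial of the moment map is given by a similar trace in either member of the pair. There is no restriction on the partition $\mu$ or on the ranks.

## 1. Introduction

### 1.1

Let $E=\sum E_{ij}\otimes e_{ij}$ be the matrix of generators of $\mathcal U(\mathfrak{gl}(n))$. We write $A_a$ for the copy of a matrix $A$ in the $a$-th factor of a tensor power, $\operatorname{tr}$ for the trace over all factors, and $A'$ for the transpose. Let $P_{ab}$ be the flip of two factors and let
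$$J_a=P_{1a}+\dots+P_{a-1,a}$$
be the Jucys–Murphy elements. For a partition $\mu$ of $k$ put $\chi^\mu=\sum_{s\in S(k)}\chi^\mu(s)\,s$.

On polynomials in the entries of a rectangular matrix $X$, the matrix $E$ acts as $XD'$, where $D=[\partial/\partial x_{ij}]$. Okounkov's higher Capelli identities [Ok1] can be written as
$$\operatorname{tr}\big((E_1-J_1)\cdots(E_k-J_k)\,\chi^\mu/k!\big)=\operatorname{tr}\big(X^{\otimes k}(D')^{\otimes k}\chi^\mu/k!\big).\tag{1.1}$$
In [Ok1] the $J_a$ are replaced by the contents of a standard tableau. The left side is the quantum immanant, and its eigenvalues are shifted Schur polynomials. Other proofs and matrix versions are in [N1], [Ok2], [M], [JLZ]. For super and $q$-analogues see [LLZ] and its references.

For $O_N$ and $Sp_N$, the counterparts $\mathbb T_\mu$ of quantum immanants were defined through their eigenvalues by Okounkov and Olshanski [OO]. Molev and Nazarov [MN] found trace formulas and Capelli identities for them when $\mu$ is a row or a column. The extension to arbitrary $\mu$ is posed as an open problem in the introduction of [OO]. Nazarov [N2, §2] records that no analogue of the left side of (1.1) is known for general $\mu$. His own traces, defined for all shapes, in general differ from $\mathbb T_\mu$. The later identities of Itoh [I] and the formulas of [IMR] and [MNR] concern determinants, permanents, symmetrizers and antisymmetrizers.

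In this paper we treat all $\mu$.

### 1.2

The ground field is $\mathbb C$. Put $n=[N/2]$. Index the basis of $\mathbb C^N$ by $\pm1,\dots,\pm n$, and also by $0$ if $N$ is odd. Let $G$ be the group preserving the form with Gram matrix $B$, where
$$B_{ij}=\delta_{i,-j},\ \ \eta=-1\quad(G=O_N),\qquad B_{ij}=\operatorname{sgn}(i)\,\delta_{i,-j},\ \ \eta=1\quad(G=Sp_N).$$
Put $Y^t=B^{-1}Y'B$ and $Y^-=(Y-Y^t)/2$. The Lie algebra of $G$ is $\mathfrak g=\{Y: Y^t=-Y\}$. Put
$$F_{ij}=e_{ij}-e_{ij}^t\in\mathfrak g,\qquad F=\sum F_{ij}\otimes e_{ij},\qquad Q=\sum e_{ij}\otimes e_{ji}^t .$$

Let $\mathfrak Z(\mathfrak g)=\mathcal U(\mathfrak g)^G$. For a partition $\lambda$ with $\ell(\lambda)\le n$, let $V_\lambda$ be an irreducible $G$-module of highest weight $\lambda$. Put $l_i=\lambda_i+n-i+\varepsilon$, where $\varepsilon=0,\frac12,1$ for $O_{2n},O_{2n+1},Sp_{2n}$ respectively.

By definition, $\mathbb T_\mu\in\mathfrak Z(\mathfrak g)$ acts in $V_\lambda$ by the scalar
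$$t^*_\mu(\lambda)=\frac{\det[\,\pi_{\mu_j+n-j}(l_i)\,]}{\prod_{i<j}(l_i^2-l_j^2)},\qquad \pi_h(l)=\prod_{i=0}^{h-1}\big(l^2-(\varepsilon+i)^2\big).\tag{1.2}$$
For $\ell(\mu)>n$ we put $\mathbb T_\mu=0$.

### 1.3

Two new objects enter the formula for $\mathbb T_\mu$. The first replaces the character. Put
$$\widetilde\chi^{\,\mu}=\sum_{\rho\vdash k}\chi^\mu(\rho)\sum_{s\in S(2k)\text{ of cycle type }2\rho}s .$$
Let $\Phi_\mu\in\mathfrak g^{\otimes 2k}$ be the result of applying $Y\mapsto Y^-$ in each tensor factor of the operator $\widetilde\chi^{\,\mu}/(2k)!$. This is an element of the Brauer algebra whose coefficients do not depend on $N$.

The second replaces the Jucys–Murphy elements:
$$K_a=\frac12\sum_{b<a}\,(P_{ba}+3Q_{ba}).\tag{1.3}$$

We also keep the original elements $J_a$ and define
$$\mathbb S_\mu(u)=\operatorname{tr}\big((F_1-u-J_1)\cdots(F_{2k}-u-J_{2k})\,\Phi_\mu\big).\tag{1.4}$$

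### 1.4

Let $\widetilde G$ be $O_M$ or $Sp_M$, with Gram matrix $\widetilde B$ chosen as in 1.2. Put $\theta=1$ if exactly one of $G,\widetilde G$ is symplectic, and $\theta=-1$ otherwise. Put $m=\theta M/2$.

Let $\mathcal A$ be the algebra generated by the entries of an $N\times M$ matrix $Z$ subject to
$$z_{i\alpha}z_{j\beta}-\theta\,z_{j\beta}z_{i\alpha}=B_{ij}\widetilde B_{\alpha\beta}.$$
It is a Weyl algebra for $\theta=1$ and a Clifford algebra for $\theta=-1$. Let $\operatorname W:\operatorname{gr}\mathcal A\to\mathcal A$ be the Weyl ordering, that is, symmetrization or antisymmetrization of monomials.

Put $Z^*=\widetilde B'Z'B$, so that
$$z^*_{\alpha j}z_{i\beta}-\theta\,z_{i\beta}z^*_{\alpha j}=\delta_{ij}\delta_{\alpha\beta}.\tag{1.5}$$
Let $\mathbf f$ be the matrix $ZZ^*$ computed in $\operatorname{gr}\mathcal A$. Its entries commute and $\mathbf f^t=-\mathbf f$. The standard homomorphism $L:\mathcal U(\mathfrak g)\to\mathcal A$ of Howe duality [H1] is
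$$L(F)=\operatorname W(\mathbf f)=ZZ^*+m.$$
For $\theta=1$ and $M$ even, it is the natural action of $\mathfrak g$ on polynomials in the entries of an $N\times m$ matrix. The counterpart of the right side of (1.1) is
$$\Delta_\mu=\operatorname W\Big(\operatorname{tr}\big(\mathbf f^{\otimes 2k}\,\widetilde\chi^{\,\mu}/(2k)!\big)\Big).\tag{1.6}$$

For a skew diagram $\mu/\kappa$, let $\dim\mu/\kappa$ be the number of its standard tableaux. Put $(u\uparrow\mu/\kappa)=\prod(u+c)$, where $c$ runs over the contents of its cells. Finally, put
$$b_{\mu\kappa}(u)=\frac{\dim\mu/\kappa}{|\mu/\kappa|!}\,\big(\tfrac N2\uparrow\mu/\kappa\big)\big(\tfrac{N+\eta}2\uparrow\mu/\kappa\big)\,(u\uparrow\mu/\kappa).$$

**Theorem (Higher Capelli identities for $O_N$ and $Sp_N$).** *For all $G$, all $\widetilde G$ and every partition $\mu$ of $k$,*
$$\mathbb T_\mu=\operatorname{tr}\big((F_1-K_1)(F_2-K_2)\cdots(F_{2k}-K_{2k})\,\Phi_\mu\big),\tag{1.7}$$
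$$L\big(\mathbb S_\mu(m)\big)=\Delta_\mu .\tag{1.8}$$
*The two families of central elements are related by*
$$\mathbb S_\mu(u)=\sum_{\kappa\subset\mu}b_{\mu\kappa}(u)\,\mathbb T_\kappa,\qquad \mathbb T_\mu=\sum_{\kappa\subset\mu}(-1)^{|\mu/\kappa|}\,b_{\mu\kappa}(u)\,\mathbb S_\kappa(u).\tag{1.9}$$
*In particular,*
$$L(\mathbb T_\mu)=\sum_{\kappa\subset\mu}(-1)^{|\mu/\kappa|}\,b_{\mu\kappa}(m)\,\Delta_\kappa .\tag{1.10}$$

**Example.** For $\mu=(1)$ we have $\Phi_\mu=(P-Q)/4$ and
$$\mathbb T_{(1)}=\tfrac12\operatorname{tr}F^2,\qquad \mathbb S_{(1)}(u)=\mathbb T_{(1)}+uN(N+\eta)/4 .$$
For the pair $(O_3,Sp_2)$ the constant is $3/2$. This is the familiar difference between the squared angular momentum operator and the Weyl ordering of its classical symbol.

### 1.5

It is shown in [OO] that $\mathbb T_\mu$ is the image of its leading term under the *special symmetrization* $S(\mathfrak g)\to\mathcal U(\mathfrak g)$. Combined with Olshanski's combinatorial description of that map [Ol], this gives an expression for $\mathbb T_\mu$ which is not of product type. Paragraph 3.3 uses the same idea and reproves that result. The new point is the proposition in 3.1, which shows that the ordered product with the shifts (1.3) carries out the special symmetrization.

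The appearance of the Cayley transform in Weyl symbols, used in 3.4, is classical. See [H2], [K], and [MPP] for dual pairs.

In two respects the theorem is less simple than (1.1). The elements $K_a$ do not commute in general, so we cannot replace them by the contents of a tableau. Also, the right side of (1.10) is a sum. We show in 5.1 that the coefficients in (1.3) are forced, up to a common sign. We do not know whether a formula of some other kind expresses every $\mathbb T_\mu$ through a single tableau.

## 2. The binomial formula and Schur polynomials

### 2.1

We use the following facts from [OO, Theorem 1.2 and §2].

An element of $\mathfrak Z(\mathfrak g)$ is determined by its eigenvalues in the modules $V_\lambda$. If it has degree at most $r$, its eigenvalue is a polynomial in $\lambda$ of degree at most $r$. The component of degree $r$ is the restriction of its symbol to the Cartan subalgebra. The top component of $t^*_\mu(\lambda)$ is $s_\mu(\lambda_1^2,\dots,\lambda_n^2)$.

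**Binomial formula [OO].** *Let $g$ be an element of the identity component of $G$ with eigenvalues $z_1^{\pm1},\dots,z_n^{\pm1}$, and also $1$ if $N$ is odd. Put $\tau_i=(z_i+z_i^{-1}-2)/4$. Then*
$$\frac{\operatorname{tr}_{V_\lambda}g}{\dim V_\lambda}=\sum_{\ell(\kappa)\le n}\frac{t^*_\kappa(\lambda)\,s_\kappa(\tau_1,\dots,\tau_n)}{C(\kappa)},\qquad C(\kappa)=\big(\tfrac N2\uparrow\kappa\big)\big(\tfrac{N+\eta}2\uparrow\kappa\big).\tag{2.1}$$

### 2.2

Let $A$ be a matrix with commuting entries and $A^t=-A$. Denote by $s_\mu(A)$ the Schur function with the power sums specialized as $p_j=\frac12\operatorname{tr}A^{2j}$. If $A$ has eigenvalues $\pm a_i$, then $s_\mu(A)=s_\mu(a_1^2,\dots,a_n^2)$.

There are $(2k)!/(2^{\ell(\rho)}z_\rho)$ permutations of type $2\rho$, where $z_\rho$ is the order of the centralizer in $S(k)$ of a permutation of type $\rho$. Also $\operatorname{tr}AY=\operatorname{tr}AY^-$ for every $Y$. The Frobenius formula therefore gives
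$$\operatorname{tr}(A^{\otimes2k}\Phi_\mu)=\operatorname{tr}\big(A^{\otimes2k}\widetilde\chi^{\,\mu}/(2k)!\big)=s_\mu(A).\tag{2.2}$$
In particular $\Delta_\mu=\operatorname W(s_\mu(\mathbf f))$.

Since $\widetilde\chi^{\,\mu}$ is central in $\mathbb C[S(2k)]$, the tensor $\Phi_\mu$ is symmetric. Hence $\Phi_\mu=\sum c_iY_i^{\otimes2k}$ for some $Y_i\in\mathfrak g$ and $c_i\in\mathbb C$. For a formal series $\mathcal G(Y)$ on $\mathfrak g$ put
$$\partial_\mu\mathcal G=\sum_i c_i\,\frac{d^{2k}}{dx^{2k}}\,\mathcal G(xY_i)\Big|_{x=0}.$$
Only the component of $\mathcal G$ of degree $2k$ contributes. For any operators $\Psi_r$ in $(\mathbb C^N)^{\otimes r}$, with entries in any algebra,
$$\partial_\mu\sum_r\frac1{r!}\operatorname{tr}(\Psi_rY^{\otimes r})=\operatorname{tr}(\Psi_{2k}\Phi_\mu).\tag{2.3}$$

### 2.3

Put $U_{\mu\kappa}(u)=(u\uparrow\mu/\kappa)\,\dim(\mu/\kappa)/|\mu/\kappa|!$ if $\kappa\subset\mu$, and $U_{\mu\kappa}(u)=0$ otherwise. The following expansion is of a well-known type.

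**Lemma.** *For any number of variables $v_1,\dots,v_n$,*
$$s_\kappa\Big(\frac{v_1}{1-v_1},\dots,\frac{v_n}{1-v_n}\Big)\prod_i(1-v_i)^{-u}=\sum_\mu U_{\mu\kappa}(u)\,s_\mu(v).\tag{2.4}$$
*The inverse of the matrix $U(u)$ has entries $(-1)^{|\mu|-|\kappa|}U_{\mu\kappa}(u)$.*

*Proof.* We may assume $\ell(\kappa)\le n$. The substitution multiplies the Vandermonde determinant by $\prod(1-v_i)^{1-n}$. So the left side of (2.4) equals
$$\det\big[v_i^{\kappa_j+n-j}(1-v_i)^{-(\kappa_j-j+1+u)}\big]\Big/\prod_{i<j}(v_i-v_j).$$
For generic $u$, the coefficient of $s_\mu(v)$ in it is
$$\det\left[\frac{\Gamma(\mu_i-i+1+u)}{\Gamma(\kappa_j-j+1+u)}\cdot\frac1{(\mu_i-i-\kappa_j+j)!}\right].$$
The gamma factors come out of the determinant and give $(u\uparrow\mu/\kappa)$. The remaining determinant is $\dim(\mu/\kappa)/|\mu/\kappa|!$ by Aitken's formula [St, Corollary 7.16.3]. Both sides of (2.4) have coefficients polynomial in $u$, so it holds for all $u$.

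Thus $U(u)$ is the matrix of the operator $f\mapsto f\big(v/(1-v)\big)\prod(1-v_i)^{-u}$. Its inverse is $f\mapsto f\big(v/(1+v)\big)\prod(1+v_i)^{-u}$, which is the same operator conjugated by $v\mapsto-v$. ∎

## 3. Proof of the main theorem

### 3.1

We handle $J_a$ and $K_a$ together. For numbers $\xi,\zeta,u$ consider the product, ordered from left to right,
$$\Pi_r=\prod_{a=1}^r\Big(F_a-u-\sum_{b<a}(\xi P_{ba}+\zeta Q_{ba})\Big).$$
Put $p=\xi-\zeta$ and $q=\xi+\zeta$.

**Proposition.** *For $Y\in\mathfrak g$,*
$$\sum_{r\ge0}\frac1{r!}\operatorname{tr}(\Pi_rY^{\otimes r})=\exp\big(\operatorname{tr}F\varphi(Y)-u\operatorname{tr}\psi(Y)\big),\tag{3.1}$$
*where $\varphi$ is an odd power series and $\psi$ is an even one. If $p\neq0$ they are determined by*
$$\frac{d\varphi}{dx}=(\cosh p\varphi)^{1+q/p},\qquad\psi=-\frac1p\log\cosh p\varphi.\tag{3.2}$$
*If $p=0$ then $\varphi=x$ and $\psi=0$.*

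*Proof.* For numerical matrices $A^{(1)},\dots,A^{(r)}$ put
$$\Omega(A^{(1)},\dots,A^{(r)})=\operatorname{tr}\big(\Pi_r\cdot A^{(1)}\otimes\dots\otimes A^{(r)}\big).$$
The partial traces over the $r$-th factor satisfy $\operatorname{tr}_r(P_{br}A_r)=A_b$ and $\operatorname{tr}_r(Q_{br}A_r)=(A^t)_b$. Expand the last factor of $\Pi_r$ and take this partial trace. Writing $A=A^{(r)}$, we get
$$\begin{aligned}\Omega(A^{(1)},\dots,A^{(r)})={}&\Omega(A^{(1)},\dots,A^{(r-1)})\,\operatorname{tr}\big((F-u)A\big)\\&-\sum_{b<r}\Omega\big(A^{(1)},\dots,(\xi A+\zeta A^t)A^{(b)},\dots,A^{(r-1)}\big).\end{aligned}\tag{3.3}$$
If $A=Y^j$, then $A^t=(-1)^jA$. Hence $-(\xi A+\zeta A^t)=\gamma_jY^j$, where
$$\gamma_j=-p\quad(j\text{ odd}),\qquad\gamma_j=-q\quad(j\text{ even}).$$

Now apply (3.3) repeatedly to $\Omega(Y,\dots,Y)$, removing the arguments $r,r-1,\dots,1$ in turn. Each argument $a$ is either traced against $F-u$ or merged into an argument $b<a$. Call $a$ a root in the first case and a child of $b$ in the second. The terms of the expansion then correspond bijectively to the rooted forests on $\{1,\dots,r\}$ in which labels increase away from the roots.

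All descendants of $a$ are removed before $a$. So at the moment of its removal, the argument $a$ equals $Y^{j(a)}$, where $j(a)$ is the size of the subtree with root $a$. Therefore
$$\operatorname{tr}(\Pi_rY^{\otimes r})=\sum_{\text{forests}}\ \prod_{a\text{ not a root}}\gamma_{j(a)}\prod_{a\text{ a root}}\operatorname{tr}\big((F-u)Y^{j(a)}\big).\tag{3.4}$$

Since $\operatorname{tr}FA=2(A')^-$ for every numerical matrix $A$, we have
$$\operatorname{tr}FY^j=\begin{cases}2(Y')^j\in\mathfrak g,&j\text{ odd},\\0,&j\text{ even},\end{cases}\tag{3.5}$$
where $(Y')^j$ is the matrix power. These elements of $\mathfrak g$ commute, so the order of the roots in (3.4) does not matter.

Let $w_j$ be the sum of the products $\prod_{a\text{ not the root}}\gamma_{j(a)}$ over all increasing trees on $\{1,\dots,j\}$. Put $R(x)=\sum_{j\ge1}w_jx^j/j!$, and let $\varphi$ and $\psi$ be the odd and even parts of $R$. By (3.4) and the exponential formula [St, §5.1], the left side of (3.1) equals $\exp\operatorname{tr}\big((F-u)R(Y)\big)$. This is the right side of (3.1), by (3.5) and because $\operatorname{tr}Y^j=0$ for odd $j$.

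It remains to find $R$. Deleting the root of an increasing tree leaves an arbitrary increasing forest, in which a tree of size $j$ carries the extra weight $\gamma_j$. So the exponential formula also gives $dR/dx=\exp(-p\varphi-q\psi)$. Separating even and odd parts,
$$\frac{d\varphi}{dx}=e^{-q\psi}\cosh p\varphi,\qquad\frac{d\psi}{dx}=-e^{-q\psi}\sinh p\varphi .$$
Thus $d\psi/d\varphi=-\tanh p\varphi$. Since $\varphi(0)=\psi(0)=0$, the stated formulas follow. ∎

### 3.2

For the elements $K_a$ we have $p=-1$ and $q=2$. Then $d\varphi/dx=1/\cosh\varphi$, so $\sinh\varphi=x$. With $u=0$ we obtain
$$\sum_r\frac1{r!}\operatorname{tr}\Big(\prod_{a=1}^r(F_a-K_a)\cdot Y^{\otimes r}\Big)=\exp\operatorname{tr}(F\operatorname{arsinh}Y).\tag{3.6}$$

For the elements $J_a$ we have $p=q=1$. Then $d\varphi/dx=\cosh^2\varphi$, so $\tanh\varphi=x$, and
$$\sum_r\frac1{r!}\operatorname{tr}\Big(\prod_{a=1}^r(F_a-u-J_a)\cdot Y^{\otimes r}\Big)=\det(1-Y^2)^{-u/2}\exp\operatorname{tr}(F\operatorname{artanh}Y).\tag{3.7}$$

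### 3.3

We now prove (1.7) and (1.9). The adjoint action of $g\in G$ on the entries of $F$ amounts to conjugating $F$ by $g'\in G$. The operators $P_{ab}$, $Q_{ab}$ and $\Phi_\mu$ commute with the diagonal action of $G$. Hence $\operatorname{tr}(\Pi_{2k}\Phi_\mu)\in\mathfrak Z(\mathfrak g)$, and its eigenvalue in $V_\lambda$ equals its normalized trace there.

Let $Y$ have eigenvalues $\pm y_i$. By (3.5), the element $\operatorname{tr}F\varphi(Y)=2\varphi(Y')$ of $\mathfrak g$ has eigenvalues $\pm2\varphi(y_i)$. So the normalized trace of its exponential in $V_\lambda$ is given by (2.1) with
$$\tau_i=\sinh^2\varphi(y_i).$$

In the case (3.6) we get $\tau_i=y_i^2$. By (2.3), the right side of (1.7) therefore has the eigenvalue
$$\sum_{|\kappa|=k,\ \ell(\kappa)\le n}t^*_\kappa(\lambda)\,\frac{\partial_\mu s_\kappa(Y)}{C(\kappa)}.\tag{3.8}$$
On the other hand, by (2.2) its symbol of degree $2k$ is $s_\mu(F)$, computed in $S(\mathfrak g)$. So the component of degree $2k$ in (3.8) is $s_\mu(\lambda_1^2,\dots,\lambda_n^2)$. The polynomials $s_\kappa(\lambda_1^2,\dots,\lambda_n^2)$ with $\ell(\kappa)\le n$ are linearly independent. Hence
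$$\partial_\mu s_\kappa(Y)=\delta_{\mu\kappa}\,C(\kappa),\qquad\ell(\kappa)\le n.\tag{3.9}$$
Thus (3.8) equals $t^*_\mu(\lambda)$ if $\ell(\mu)\le n$, and vanishes otherwise. This proves (1.7).

In the case (3.7) we get $\tau_i=y_i^2/(1-y_i^2)$, and the scalar factor is $\prod(1-y_i^2)^{-u}$. Suppose $\ell(\mu)\le n$. By (2.3), (2.4) and (3.9), the eigenvalue of $\mathbb S_\mu(u)$ is
$$\sum_\kappa\frac{C(\mu)}{C(\kappa)}\,U_{\mu\kappa}(u)\,t^*_\kappa(\lambda)=\sum_{\kappa\subset\mu}b_{\mu\kappa}(u)\,t^*_\kappa(\lambda).$$
This is the first formula in (1.9).

If $\ell(\mu)>n$, both sides of that formula vanish. The left side does so by (3.9). On the right, either $\mathbb T_\kappa=0$, or $\mu/\kappa$ contains the cell $(n+1,1)$. In the latter case $b_{\mu\kappa}(u)=0$, because one of $N/2$ and $(N+\eta)/2$ equals $n$.

The second formula in (1.9) follows from the lemma in 2.3, since products of contents are multiplicative along chains $\kappa\subset\nu\subset\mu$.

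### 3.4

**Lemma.** *For $Y\in\mathfrak g$,*
$$\operatorname W\big(\exp\operatorname{tr}\mathbf fY\big)=\det(1-Y^2)^{-m/2}\exp\operatorname{tr}\big(L(F)\operatorname{artanh}Y\big).\tag{3.10}$$

*Proof.* In each degree both sides are polynomial and $G$-equivariant in $Y$. The conjugates of diagonal matrices are dense in $\mathfrak g$, so we may take $Y$ diagonal, with $Y_{ii}=y_i$. Then
$$\operatorname{tr}\mathbf fY=2\sum_{i=1}^n\sum_\alpha y_i\,z_{i\alpha}z^*_{\alpha i}.$$
By (1.5) and the form of $B$, the $nM$ pairs $(z_{i\alpha},z^*_{\alpha i})$ with $i>0$ are independent canonical pairs. The Weyl ordering factors over them. So it is enough to prove, for one pair with $z^*z-\theta zz^*=1$, that
$$\operatorname W\big(e^{2yzz^*}\big)=(1-y^2)^{-\theta/2}\,e^{2h\operatorname{artanh}y},\qquad h=\operatorname W(zz^*)=zz^*+\theta/2.\tag{3.11}$$

For $\theta=-1$ we have $h^2=1/4$, and both sides of (3.11) equal $1+2yh$.

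For $\theta=1$ we use the standard rules
$$z\operatorname W(f)=\operatorname W\big(zf-\tfrac12\,\partial f/\partial z^*\big),\qquad z^*\operatorname W(f)=\operatorname W\big(z^*f+\tfrac12\,\partial f/\partial z\big).$$
For $W_r=\operatorname W\big((zz^*)^r\big)$ they give $hW_r=W_{r+1}-\frac{r^2}4W_{r-1}$. Hence the left side $\mathcal G(y)$ of (3.11) satisfies
$$(1-y^2)\,\frac{d\mathcal G}{dy}=(2h+y)\,\mathcal G,\qquad\mathcal G(0)=1.$$
The right side solves the same equation. ∎

### 3.5

The right side of (3.10) is the image under $L$ of the right side of (3.7) with $u=m$. Apply $\partial_\mu$ to both formulas. By (2.2) and (2.3) we obtain $\Delta_\mu=L(\mathbb S_\mu(m))$, which is (1.8). Formula (1.10) follows from (1.8) and (1.9). The theorem is proved. ∎

## 4. Higher Capelli identities for the dual algebra

### 4.1

The construction in 1.4 is symmetric in $G$ and $\widetilde G$. We mark the objects attached to $\widetilde G$ with a tilde. In particular $\widetilde{\mathbf f}=Z'B'Z\widetilde B$ and $\widetilde m=\theta N/2$. Let $\mu'$ denote the conjugate partition.

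**Theorem.** *For every partition $\mu$,*
$$L\big(\mathbb S_\mu(m)\big)=\begin{cases}\widetilde L\big(\widetilde{\mathbb S}_\mu(\widetilde m)\big),&\theta=1,\\(-1)^{|\mu|}\,\widetilde L\big(\widetilde{\mathbb S}_{\mu'}(\widetilde m)\big),&\theta=-1.\end{cases}\tag{4.1}$$

*Proof.* In $\operatorname{tr}(Z\widetilde B'Z'B)^{2j}$, computed in $\operatorname{gr}\mathcal A$, move the first factor $Z\widetilde B'$ to the end. It passes an odd number of generators, which gives the sign $\theta$. Since $Z'BZ\widetilde B'=\pm\widetilde{\mathbf f}$, we get
$$\operatorname{tr}\mathbf f^{2j}=\theta\operatorname{tr}\widetilde{\mathbf f}^{\,2j}.$$
The substitution $p_j\mapsto-p_j$ takes $s_\mu$ to $(-1)^{|\mu|}s_{\mu'}$. Now apply (1.8) to both groups. ∎

### 4.2

The next formula extends to all $\mu$ the relations between the two centers obtained in [MN, Theorems 4.4 and 5.3].

**Corollary.** *Let $\theta=1$ and $d=(M-N)/2-\eta$. Then*
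$$L(\mathbb T_\mu)=\sum_{\kappa\subset\mu}\big(\tfrac N2\uparrow\mu/\kappa\big)\big(\tfrac M2\uparrow\mu/\kappa\big)\det\left[\binom d{\mu_i-\kappa_j-i+j}\right]_{i,j\le\ell(\mu)}\widetilde L(\widetilde{\mathbb T}_\kappa).$$

*Proof.* Here $\widetilde\eta=-\eta$. By (1.9) and (4.1), the coefficient of $\widetilde L(\widetilde{\mathbb T}_\kappa)$ is the product of the two content factors and the $(\mu,\kappa)$ entry of
$$U\big(\tfrac{N+\eta}2\big)^{-1}\,U\big(\tfrac{M-\eta}2\big).$$
By the proof of the lemma in 2.3, this is the matrix of multiplication by $\prod(1+v_i)^d$ in the basis of Schur polynomials. Multiplying the alternant of $s_\kappa$ by this product shows that its entries are the stated determinants. ∎

## 5. Further properties of the central elements

### 5.1

The next statement shows that, in (1.7), the $K_a$ cannot be replaced by the Jucys–Murphy elements of either the symmetric group or the Brauer algebra.

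**Proposition.** *Suppose that $\operatorname{tr}(\Pi_{2k}\Phi_{(k)})=\mathbb T_{(k)}$ for $G=O_2$ and all $k$. Then $u=0$ and $(\xi,\zeta)=\pm(\frac12,\frac32)$.*

*Proof.* Here $\mathfrak g$ is spanned by $h=F_{11}$, and $\Phi_{(k)}$ is a nonzero multiple of $h^{\otimes2k}$. By (1.7), the hypothesis says that (3.1) and (3.6) have the same even part:
$$e^{-2u\psi(y)}\cosh\big(2h\varphi(y)\big)=\cosh(2h\operatorname{arsinh}y).$$
The coefficients of $h^0$ and $h^2$ give $u\psi=0$ and $\varphi=\operatorname{arsinh}y$. Hence $p\ne0$, so $\psi\neq0$ and $u=0$.

Now (3.2) reads $(1+q/p)\log\cosh p\varphi=-\log\cosh\varphi$. The coefficients of $\varphi^2$ and $\varphi^4$ give $p(p+q)=p^3(p+q)=-1$. Thus $(p,q)=\pm(-1,2)$. ∎

### 5.2

The elements $\mathbb S_\mu(u)$ do admit a description by contents. Let $\mathcal P_T$ be the primitive idempotent attached to a standard tableau $T$, so that $J_a\mathcal P_T=c_T(a)\mathcal P_T$. Since $J_a$ commutes with $F_b$ for $b>a$,
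$$\mathbb S_\mu(u)=\sum_T\operatorname{tr}\Big(\prod_{a=1}^{2k}\big(F_a-u-c_T(a)\big)\cdot\mathcal P_T\,\Phi_\mu\Big),\tag{5.1}$$
where $T$ runs over all standard tableaux with $2k$ cells.

**Proposition.** *If $\mu$ is a rectangle with $r$ rows and $s$ columns, then $\mathbb T_\mu=\mathbb S_\mu(r-s)$.*

*Proof.* Every nonempty $\mu/\kappa$ contains the corner cell, whose content is $s-r$. So $b_{\mu\kappa}(r-s)=0$ for $\kappa\ne\mu$. ∎

Thus, for every rectangle, (5.1) expresses $\mathbb T_\mu$ with scalar shifts. Rows and columns are the cases of this shape considered in [MN].

### 5.3

The eigenvalues of $\mathbb S_\mu(u)$ have a determinantal form like (1.2). Put
$$w(c)=\big(\tfrac N2+c\big)\big(\tfrac{N+\eta}2+c\big)(u+c),\qquad H_h(l)=\sum_{j=0}^h\frac{w(j+1-n)\cdots w(h-n)}{(h-j)!}\,\pi_j(l).$$
These are the continuous dual Hahn polynomials
$$H_h(l)=(\gamma)_h\,(u-n+1)_h\;{}_3F_2\big(-h,\ \varepsilon+l,\ \varepsilon-l;\ \gamma,\ u-n+1;\ 1\big),$$
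where $(x)_h$ is the rising factorial, $\gamma=\frac12$ for $O_{2n}$, and $\gamma=\frac32$ otherwise.

**Proposition.** *For $\ell(\mu)\le n$, the element $\mathbb S_\mu(u)$ acts in $V_\lambda$ by the scalar*
$$\det\big[H_{\mu_j+n-j}(l_i)\big]\Big/\prod_{i<j}(l_i^2-l_j^2).$$

*Proof.* Expand the determinant by the Cauchy–Binet formula. As in 2.3, the products of the $w$'s factor out of each minor, and Aitken's formula evaluates what remains. The coefficient of $t^*_\kappa(\lambda)$ is therefore $b_{\mu\kappa}(u)$. Now use (1.9). ∎

## References

[H1] R. Howe, *Remarks on classical invariant theory*, Trans. Amer. Math. Soc. 313 (1989).

[H2] R. Howe, *The oscillator semigroup*, Proc. Sympos. Pure Math. 48 (1988).

[I] M. Itoh, *Capelli identities for reductive dual pairs*, Adv. Math. 194 (2005).

[IMR] N. Iorgov, A. Molev, E. Ragoucy, *Casimir elements from the Brauer–Schur–Weyl duality*, arXiv:1206.4186.

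[JLZ] N. Jing, Y. Liu, J. Zhang, *General Capelli-type identities*, arXiv:2307.14573.

[K] T. Koornwinder, *Meixner–Pollaczek polynomials and the Heisenberg algebra*, J. Math. Phys. 30 (1989).

[LLZ] Z. Li, M. Liu, J. Zhang, *Super $q$-immanants and the center of the reflection equation algebra*, arXiv:2611.40758.

[M] A. Molev, *A remark on the higher Capelli identities*, arXiv:q-alg/9603007.

[MN] A. Molev, M. Nazarov, *Capelli identities for classical Lie algebras*, arXiv:q-alg/9712021.

[MNR] A. Molev, M. Nurcombe, E. Ragoucy, *Harish-Chandra images of orthosymplectic Sugawara operators and Casimir elements*, arXiv:2607.06926.

[MPP] M. McKee, A. Pasquale, T. Przebinda, *Weyl calculus and dual pairs*, arXiv:1405.2431.

[N1] M. Nazarov, *Yangians and Capelli identities*, arXiv:q-alg/9601027.

[N2] M. Nazarov, *Capelli elements in the classical universal enveloping algebras*, arXiv:math/9811129.

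[Ok1] A. Okounkov, *Quantum immanants and higher Capelli identities*, arXiv:q-alg/9602028.

[Ok2] A. Okounkov, *Young basis, Wick formula, and higher Capelli identities*, arXiv:q-alg/9602027.

[Ol] G. Olshanski, *Generalized symmetrization in enveloping algebras*, Transform. Groups 2 (1997).

[OO] A. Okounkov, G. Olshanski, *Shifted Schur functions II. Binomial formula for characters of classical groups and applications*, arXiv:q-alg/9612025.

[St] R. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press, 1999.
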